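\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst,hyperref}

\def\psl{\mathrm{PSL}(2,\mathbb{R})}
\def\fund{\pi_1(\Sigma)}
\def\Par{\mathrm{Par}}
\def\Rns{\mathcal{R}_n^s(\Sigma)}
\def\Mns{\mathcal{M}_n^s(\Sigma)}
\def\ND{\mathrm{ND}_n^s(\Sigma)}
\def\ev{\mathrm{ev}}
\def\Ad{\mathrm{Ad}}
\def\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{A short proof of Ryu's theorem on totally hyperbolic type-preserving representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a punctured surface with $\chi(\Sigma)\leqslant -2$. Ryu proved that almost every type-preserving representation $\fund\to\psl$ with relative Euler class $-\chi(\Sigma)-1$ and exactly one negative puncture is totally hyperbolic, although none is Fuchsian. We derive this theorem from a displacement inequality on the real line and a rank computation. The proof treats all genera at once and does not use the classification of the components of the relative character variety. It also determines the exceptional representations; on a once-punctured surface there are none.
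\end{abstract}

\section{Introduction}

Let $\Sigma=\Sigma_{g,p}$ be a connected oriented surface of genus $g$ with $p\geqslant 1$ punctures and $\chi(\Sigma)<0$, and write $G=\psl$. A representation $\phi:\fund\to G$ is \emph{type-preserving} if the loop around each puncture has parabolic image. Such a representation has a relative Euler class $e(\phi)\in\mathbb Z$ and a sign $s(\phi)\in\{\pm1\}^p$, both recalled in Subsection \ref{Euler}. It is called \emph{Fuchsian} if it is discrete and faithful. A simple closed curve is \emph{non-peripheral} if it bounds neither a disc nor a once-punctured disc.

\begin{definition}
We call $\phi$ \emph{totally hyperbolic} if $\phi(\gamma)$ is hyperbolic for every non-peripheral simple closed curve $\gamma$.
\end{definition}

Fuchsian type-preserving representations have this property, and Bowditch asked whether it characterizes them.

\begin{question}\cite[Question C]{bowditch}
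Is every totally hyperbolic, non-elementary, type-preserving representation Fuchsian?
\end{question}

For closed surfaces, March\'e and Wolff \cite{MW} linked this question to Goldman's conjecture on the ergodicity of the mapping class group action, and answered it positively in genus two. Lin \cite{Lin} recently settled the case of Euler class zero in every genus. With punctures the answer is negative. Yang \cite{yang} found counterexamples on $\Sigma_{0,4}$, and Ryu \cite{ryu} found them on all punctured surfaces with $\chi(\Sigma)\leqslant-2$.

The purpose of this paper is to give a short proof of Ryu's theorem. Let $\Rns$ be the space of type-preserving representations with $e(\phi)=n$ and $s(\phi)=s$. For $n\neq0$, its quotient $\Mns=\Rns/G$ by conjugation carries the measure defined by the Goldman symplectic form. Write $p_+(s)$ and $p_-(s)$ for the numbers of positive and negative entries of $s$.

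\begin{theorem}[Ryu {\cite[Theorem 1.3]{ryu}}]\label{thm_main}
Let $\Sigma=\Sigma_{g,p}$ with $p\geqslant1$ and $\chi(\Sigma)\leqslant-2$. Suppose that either
\begin{enumerate}[(1)]
\item $n=-\chi(\Sigma)-1$ and $p_-(s)=1$, or
\item $n=\chi(\Sigma)+1$ and $p_+(s)=1$.
\end{enumerate}
Then the classes of totally hyperbolic, non-Fuchsian representations form an uncountable subset of full measure in $\Mns$.
\end{theorem}

\begin{remark}
The proof identifies the null set that has to be removed. In case (1), a representation in $\Rns$ fails to be totally hyperbolic exactly when it is abelian on some twice-punctured disc containing the negative puncture; see Theorem \ref{thm_tothyp}. In particular, if $p=1$, then \emph{every} representation in $\Rns$ is totally hyperbolic.
\end{remark}

The proof in \cite{ryu} rests on the results of Ryu and Yang \cite{RY}, which determine when the spaces of representations with given Euler class and sign are non-empty and connected. Elliptic curves are excluded by an induction on $g$ and $p$, with a case analysis of products of conjugacy classes in the universal cover $\wt G$. Parabolic curves are excluded almost everywhere by constructing a test representation for each curve and using analyticity on the connected space $\Mns$. For $g\geqslant2$, Joshi and Ryu \cite[Appendix]{JR} obtain another proof from the techniques of their ergodicity theorem, in a paper that also builds on \cite{RY}.

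We instead let $\wt G$ act on $\mathbb R$. A separating curve splits the lifted relator into two words. Bounding the least displacement of each word shows directly that the curve has hyperbolic image, apart from one explicit degeneracy. A single rank computation then shows both that $\Rns$ is non-empty and that the degeneracy has codimension one. No result of \cite{ryu}, \cite{RY} or \cite{JR} is used. Beyond standard foundations, the only input is the classical fact that Fuchsian representations have extremal Euler class.

The tools themselves are old. The displacement estimates are those behind the Milnor--Wood inequality, as in Wood \cite{wood} and Eisenbud, Hirsch and Neumann \cite{EHN}. Deroin and Tholozan \cite{DT} use similar pointwise estimates on a pair of pants for their refined Milnor--Wood inequality. The rank computation is Goldman's \cite{goldman_measure}, with parabolic factors added. The degeneracy is the failure of an ideal arc to be admissible in the sense of Kashaev \cite{kashaev}. The evaluation map, and the passage from a non-separating curve to a one-holed torus, are as in \cite{ryu}.

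The same argument recovers Ryu's corollary on subsurfaces.

\begin{corollary}[Ryu {\cite[Corollary 1.5]{ryu}}]\label{cor}
With $n$ and $s$ as in Theorem \ref{thm_main}, let $\phi\in\Rns$ be totally hyperbolic. Then $\phi$ is Fuchsian on every component of the complement of some pair of pants in $\Sigma$.
\end{corollary}

\section{Preliminaries}

\subsection{The relative Euler classes and the signs}\label{Euler}

Identify $\mathbb R/\mathbb Z$ with $\mathbb{RP}^1$ by $x\mapsto[\cos\pi x:-\sin\pi x]$. Then $\wt G$ is the group of all lifts to $\mathbb R$ of elements of $G$. These lifts are increasing homeomorphisms, and the center of $\wt G$ is generated by $z(x)=x+1$. For $A,B\in G$, the commutator $[\wt A,\wt B]=\wt A\wt B\wt A^{-1}\wt B^{-1}$ does not depend on the chosen lifts.

The parabolic elements form two conjugacy classes $\Par^+$ and $\Par^-$, each of dimension two, represented by $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right]$. For a parabolic $C$, we always denote by $\wt C$ the lift that has fixed points. It depends smoothly on $C$. Away from its fixed points, $\wt C(x)>x$ if $C\in\Par^+$, and $\wt C(x)<x$ if $C\in\Par^-$.

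Fix the usual presentation
$$\fund=\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_p\mid[a_1,b_1]\cdots[a_g,b_g]c_1\cdots c_p\rangle .$$
A \emph{standard system} is the image of these generators under an orientation-preserving homeomorphism of $\Sigma$ that fixes the base point; the punctures may be permuted. Given a standard system and a type-preserving $\phi$, write $A_j,B_j,C_i$ for the images of $a_j,b_j,c_i$. The \emph{sign} of $\phi$ at the puncture encircled by $c_i$ is $\pm1$ according as $C_i\in\Par^\pm$. The \emph{relative Euler class} is given by
\begin{equation}\label{eq_rel}
[\wt A_1,\wt B_1]\cdots[\wt A_g,\wt B_g]\,\wt C_1\cdots\wt C_p=z^{e(\phi)}.
\end{equation}
Being an obstruction class, it is independent of the standard system \cite[Section 3]{goldman}. These conventions agree with those of \cite{ryu}. The matrix $\mathrm{diag}(1,-1)$ acts by the reflection $x\mapsto-x$, so conjugation by it negates both $e(\phi)$ and $s(\phi)$.

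We need only the easy direction of Goldman's characterization of Fuchsian representations. It includes closed surfaces, for which $p=0$ in \eqref{eq_rel}.

\begin{proposition}[{\cite{goldman}, \cite[Appendix A]{yang}}]\label{prop_fuchsian}
Let $S$ be a closed or punctured surface with $\chi(S)<0$. If a type-preserving representation $\phi$ of $\pi_1(S)$ is Fuchsian, then $|e(\phi)|=-\chi(S)$.
\end{proposition}

\subsection{Displacements of commutators and products}

For $f\in\wt G$, the displacement $f(x)-x$ has period $1$. Put
$$m(f)=\min_{x\in\mathbb R}\big(f(x)-x\big),\qquad M(f)=\max_{x\in\mathbb R}\big(f(x)-x\big).$$

\begin{lemma}\label{lem_basic}
Elements of $\wt G$ have the following properties.
\begin{enumerate}[(1)]
\item $M(f)<m(f)+1$. In particular, $M(f)<1$ if $f$ has a fixed point.
\item $m(f_1\cdots f_r)\leqslant m(f_j)+\sum_{i\neq j}M(f_i)$ for each $j$.
\item If $f_1f_2=z^n$, then $M(f_1)=n-m(f_2)$.
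\item If $m(f)<k<M(f)$ for an integer $k$, then $f$ projects to a hyperbolic element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x_0$ realizes $m(f)$ and $x\in[x_0,x_0+1)$, then $f(x)-x<f(x_0+1)-x_0=m(f)+1$.

(2) Add up the successive displacements of a point $x$ chosen so that $f_{j+1}\cdots f_r(x)$ realizes $m(f_j)$.

(3) The displacement of $f_1$ at $f_2(x)$ is $n-(f_2(x)-x)$.

(4) The function $f(x)-x-k$ changes sign, so it vanishes at least twice in each period. Thus the projection of $f$ is non-trivial and fixes two points of $\mathbb{RP}^1$.
\end{proof}

\begin{lemma}\label{lem_comm}
Let $A,B\in G$ and $K=[\wt A,\wt B]$. Then $m(K)<1$ and $M(K)<2$. If $M(K)>1$, then $A$ is hyperbolic.
\end{lemma}

\begin{proof}
Choose the lift of $A$ with $0\leqslant m(\wt A)<1$. Then $\wt A^{-1}$ moves no point to the right, and neither does its conjugate $\wt B\wt A^{-1}\wt B^{-1}$. Hence $K(x)\leqslant\wt A(x)$ for all $x$. This gives $m(K)\leqslant m(\wt A)<1$ and $M(K)\leqslant M(\wt A)<2$. If $M(K)>1$, then $m(\wt A)<1<M(\wt A)$, and Lemma \ref{lem_basic}(4) applies.
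\end{proof}

Three kinds of factors occur in \eqref{eq_rel}. We give \emph{weight} $2$ to a commutator, weight $1$ to $\wt C$ with $C\in\Par^+$, and weight $0$ to $\wt C$ with $C\in\Par^-$. A factor $K$ of weight $w>0$ has $M(K)<w$, and a factor of weight $0$ has $M(K)=0$.

\begin{lemma}\label{lem_weight}
Let $k\geqslant1$ be an integer, and let $W$ be a product of such factors, in any order, of total weight at most $k+1$. Then $m(W)<k$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_basic}(2), taking for $f_j$ a factor of largest weight. If $f_j$ is a commutator, then $m(f_j)<1$ and the other factors contribute at most $k-1$. Otherwise $m(f_j)\leqslant0$, and the other factors contribute at most $k$ non-zero terms, each less than $1$.
\end{proof}

\subsection{The rank of the evaluation map}

For $q\geqslant0$, let $X_q=G^{2g}\times(\Par^+)^q$. The \emph{evaluation map} $\ev:X_q\to\wt G$ is the smooth map
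$$\ev(A_1,B_1,\dots,A_g,B_g,C_1,\dots,C_q)=[\wt A_1,\wt B_1]\cdots[\wt A_g,\wt B_g]\,\wt C_1\cdots\wt C_q .$$

\begin{lemma}\label{lem_rank}
If $M(\ev(y))\geqslant1$, then $\ev$ is a submersion at $y$.
\end{lemma}

\begin{proof}
Identify the tangent spaces of $\wt G$ with $\mathfrak g=\mathfrak{sl}_2(\mathbb R)$ by right translation. Suppose that some $\xi\neq0$ is orthogonal to the image of $d_y\ev$ for the Killing form. We claim that every entry of $y$ fixes $\xi$ under the adjoint action. We use that a vector is orthogonal to $(1-\Ad_f)\mathfrak g$ if and only if $f$ fixes it.

Write $\ev(y)=K_1\cdots K_{g+q}$, and vary only the first factor. If $K_1=\wt C$, then conjugating $C$ by $\exp(t\eta)$, for $\eta\in\mathfrak g$, produces the tangent vector $(1-\Ad_C)\eta$. Hence $C$ fixes $\xi$. If $K_1=[\wt A,\wt B]$, then the variations $A\exp(t\eta)$ and $B\exp(t\eta)$ produce
$$\Ad_A(1-\Ad_B)\eta\qquad\text{and}\qquad\Ad_{AB}(1-\Ad_{A^{-1}})\eta .$$
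By the first formula, $B$ fixes $\xi'=\Ad_A^{-1}\xi$. By the second, $A$ fixes $\Ad_{AB}^{-1}\xi=\xi'$. Hence $\xi=\xi'$ is fixed by $A$ and $B$. Varying $K_i$ produces vectors of the same form, transformed by $\Ad_{K_1\cdots K_{i-1}}$. Once the earlier factors are known to fix $\xi$, the same argument therefore applies to $K_i$. This proves the claim.

The stabilizer of $\xi$ in $G$ is the one-parameter group $\exp(\mathbb R\xi)$, whose elements have commuting lifts. So the commutators in $\ev(y)$ are trivial, and the $\wt C_i$ have a common fixed point. Thus $\ev(y)$ has a fixed point, and $M(\ev(y))<1$ by Lemma \ref{lem_basic}(1), a contradiction.
\end{proof}

\section{Proof of the main results}

Conjugation by $\mathrm{diag}(1,-1)$ exchanges the two cases of Theorem \ref{thm_main}. We therefore assume from now on that
$$n=-\chi(\Sigma)-1=2g+p-3\geqslant1\qquad\text{and}\qquad p_-(s)=1.$$
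We use only those standard systems in which $c_p$ encircles the negative puncture.

Every $\phi\in\Rns$ is non-elementary. Indeed, an elementary group containing a parabolic fixes a point of $\mathbb{RP}^1$, and lifts fixing a common point of $\mathbb R$ give $e(\phi)=0$ in \eqref{eq_rel}. Hence $G$ acts freely and properly on $\Rns$. We check below that $\Rns$ is a manifold, so that $\Rns\to\Mns$ is a principal $G$-bundle. The measure on $\Mns$ comes from a smooth symplectic form \cite{goldman_measure, GHJW}, and so it has the same null sets as Lebesgue measure in charts.

Call $\phi\in\Rns$ \emph{degenerate} if $p\geqslant2$ and, for some standard system, $C_{p-1}$ and $C_p$ have the same fixed point in $\mathbb{RP}^1$. Equivalently, $\phi$ is abelian on some twice-punctured disc containing the negative puncture. Let $\ND$ be the set of non-degenerate representations in $\Rns$.

\begin{proposition}\label{prop_measure}
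The space $\Mns$ is a non-empty manifold of dimension $6g+2p-6>0$, in which $\ND/G$ has full measure. In particular, $\ND/G$ is uncountable.
\end{proposition}

\begin{theorem}\label{thm_tothyp}
A representation in $\Rns$ is totally hyperbolic if and only if it lies in $\ND$.
\end{theorem}

By Proposition \ref{prop_fuchsian}, no representation in $\Rns$ is Fuchsian. So these two statements imply Theorem \ref{thm_main}. They are proved in Subsections \ref{proof_prop} and \ref{proof_thm}, and Corollary \ref{cor} is proved in Subsection \ref{proof_cor}.

\subsection{Proof of Proposition \ref{prop_measure}: existence and full measure}\label{proof_prop}

\begin{proof}[Proof of Proposition \ref{prop_measure}]
Fix a standard system. By \eqref{eq_rel},
$$\Rns=\big\{(y,C_p)\in X_{p-1}\times\Par^-\ \big|\ \ev(y)=z^n\wt C_p^{-1}\big\}.$$
On this set $M(\ev(y))=n-m(\wt C_p)\geqslant1$. By Lemma \ref{lem_rank} it is a submanifold of codimension $3$, and so $\Mns$ is a manifold of dimension $6g+2p-6=2g+2n>0$.

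To see that it is non-empty, fill in the negative puncture. The resulting surface $\Sigma_{g,p-1}$ has Euler characteristic $-n<0$, so it has a complete hyperbolic metric of finite area. By Proposition \ref{prop_fuchsian}, after conjugating by $\mathrm{diag}(1,-1)$ if necessary, the holonomy satisfies
$$[\wt A_1,\wt B_1]\cdots[\wt A_g,\wt B_g]\,\wt C_1\cdots\wt C_{p-1}=z^n .$$
Each $C_i$ here is positive: otherwise the left side would have weight at most $2g+p-2=n+1$, and Lemma \ref{lem_weight} would give $m(z^n)<n$. We thus have a point $y_0\in X_{p-1}$ with $\ev(y_0)=z^n$. By Lemma \ref{lem_rank}, the image of $\ev$ contains a neighborhood of $z^n$. It therefore contains $z^n\wt C_p^{-1}$ for $C_p=\pm\left[\begin{smallmatrix}1&-t\\0&1\end{smallmatrix}\right]$ and small $t>0$. Hence $\Rns\neq\emptyset$.

It remains to show that the degenerate classes form a null set. We may assume $p\geqslant2$, and write
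$$\Rns=\big\{(y,C_{p-1},C_p)\in X_{p-2}\times\Par^+\times\Par^-\ \big|\ \ev(y)=z^n(\wt C_{p-1}\wt C_p)^{-1}\big\}.$$
Since $m(\wt C_{p-1}\wt C_p)\leqslant m(\wt C_{p-1})+M(\wt C_p)=0$, we again have $M(\ev(y))\geqslant n\geqslant1$. By Lemma \ref{lem_rank}, any infinitesimal change of $(C_{p-1},C_p)$ can be compensated by a change of $y$. In other words, the projection $\Rns\to\Par^+\times\Par^-$ is a submersion. The pairs with a common fixed point form a hypersurface in $\Par^+\times\Par^-$. Its preimage is a conjugation-invariant hypersurface in $\Rns$, possibly empty, and projects to a null set in $\Mns$. As there are only countably many standard systems, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm_tothyp}: total hyperbolicity of non-degenerate representations}\label{proof_thm}

For $0\leqslant h\leqslant g$ and $0\leqslant q\leqslant p-1$, consider the subword
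$$u_{h,q}=[a_{g-h+1},b_{g-h+1}]\cdots[a_g,b_g]\,c_1\cdots c_q$$
of the relator. It is represented by a simple closed curve that cuts off a subsurface of genus $h$ with $q$ punctures, all positive. Put $k=2h+q-1$. The two sides of the curve have Euler characteristics $-k$ and $k-n-1$, so the curve is non-peripheral exactly when $1\leqslant k\leqslant n$.

By the classification of surfaces \cite[Section 1.3]{FM}, every non-peripheral simple closed curve is represented, up to orientation and in a suitable standard system, by such a word $u_{h,q}$ if it separates, and by $a_g$ if it does not.

\begin{proof}[Proof of Theorem \ref{thm_tothyp}]
Let $\phi\in\ND$. Take any standard system and any $u_{h,q}$ with $1\leqslant k\leqslant n$. Since $z^n$ is central, we can permute the factors of \eqref{eq_rel} cyclically to get
$$UV=z^n,$$
where $U$ is the product of the factors belonging to $u_{h,q}$. The total weight is $2g+p-1=n+2$. Of this, $U$ has weight $k+1$ and $V$ has weight $n-k+1$. We claim that
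$$m(U)<k\qquad\text{and}\qquad m(V)<n-k .$$
The first inequality is Lemma \ref{lem_weight}, and so is the second when $k<n$. When $k=n$, we have $(h,q)=(g,p-2)$ and $V=\wt C_{p-1}\wt C_p$. Choose $x$ so that $\wt C_p(x)$ is fixed by $\wt C_{p-1}$. As $\phi$ is non-degenerate, $\wt C_p$ does not fix $x$. Hence $V(x)=\wt C_p(x)<x$, which proves the claim.

Lemma \ref{lem_basic}(3) now gives
\begin{equation}\label{eq_key}
m(U)<k<M(U).
\end{equation}
By Lemma \ref{lem_basic}(4), $\phi(u_{h,q})$ is hyperbolic. If $g\geqslant1$, then \eqref{eq_key} for $(h,q)=(1,0)$ says that $M([\wt A_g,\wt B_g])>1$, so $\phi(a_g)$ is hyperbolic by Lemma \ref{lem_comm}. The standard system was arbitrary, and so $\phi$ is totally hyperbolic.

Conversely, if the parabolics $C_{p-1}$ and $C_p$ have a common fixed point, then the non-peripheral simple closed curve $c_{p-1}c_p$ has parabolic or trivial image.
\end{proof}

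This completes the proof of Theorem \ref{thm_main}.

\subsection{Proof of Corollary \ref{cor}}\label{proof_cor}

Formula \eqref{eq_rel} still defines the relative Euler class when some peripheral images are hyperbolic, if these too are given the lifts with fixed points. For the corollary only, we use the converse of Proposition \ref{prop_fuchsian} in this setting: if $\chi(S)<0$, then a representation of $\pi_1(S)$ with hyperbolic or parabolic peripheral images and relative Euler class $-\chi(S)$ is Fuchsian. See \cite[Theorem 3.4]{goldman} for hyperbolic peripheral images, and \cite[Theorems 3 and 12]{BIW} for the general case.

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm_tothyp}, $\phi\in\ND$. Let $\Sigma'$ be the side of a non-peripheral separating curve that does not contain the negative puncture. In the notation above, $k=-\chi(\Sigma')$, and \eqref{eq_key} shows that $z^kU^{-1}$ is the lift of $\phi(u_{h,q}^{-1})$ with fixed points. Hence $\phi|_{\pi_1(\Sigma')}$ has relative Euler class $-\chi(\Sigma')$, and is Fuchsian.

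It remains to choose a pair of pants whose complementary components are all of this kind. If $p\geqslant2$, take a twice-punctured disc containing the negative puncture. If $p=1$, then $g\geqslant2$; take the once-punctured annulus between two disjoint subsurfaces of genus $1$ and $g-1$, each with one boundary curve and no puncture.
\end{proof}

\end{document}
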